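\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\SS{\mathcal{S}}

\begin{document}
\title{A short proof of the characterization of Koll\'ar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Koll\'ar surface
$$(x_1^{a_1}x_2+x_2^{a_2}x_3+x_3^{a_3}x_4+x_4^{a_4}x_1=0)\subset \P(w_1,w_2,w_3,w_4)$$
is birational to a cyclic cover of $\P^2$ branched along four lines. Through estimates for Dedekind sums and computer searches, Urz\'ua and Y\'a\~nez showed that:
\begin{itemize}
\item[(a)] Those with $p_g=0$ are the rational ones.
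\item[(b)] Those with $p_g=1$ are the ones birational to K3 surfaces, and they come from eight covers.
\item[(c)] A generic cover of large degree is of general type, and its minimal model has $K^2/e$ close to $1$.
\end{itemize}
We prove these statements by hand, with no Dedekind sums. The arithmetic in (a) and (b) is reduced to one relation among four cotangents. We also give brief proofs of their two results on the birational map to the cover and on Hwang-Keum surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

We work over $\C$, and we read indices modulo $4$. Take positive integers $a_1,\ldots,a_4$ with $(a_1,a_3)\neq(1,1)$ and $(a_2,a_4)\neq(1,1)$, and put
$$W_i:=a_{i+1}a_{i+2}a_{i+3}-a_{i+2}a_{i+3}+a_{i+3}-1,\qquad D:=a_1a_2a_3a_4-1,$$
so that $a_iW_i+W_{i+1}=D$. We write
$$n:=\gcd(W_1,\ldots,W_4)=\gcd(W_1,D),\qquad w_i:=W_i/n,\qquad d:=D/n.$$
The number $n$ is called $w^*$ in \cite{Ko08,UY16}. The monomials $y_i:=x_i^{a_i}x_{i+1}$ have weighted degree $d$, and they define the \emph{Koll\'ar surface} \cite{Ko08}
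$$X=X(a_1,a_2,a_3,a_4):=(y_1+y_2+y_3+y_4=0)\subset\P(w_1,w_2,w_3,w_4).$$
They also define a rational map $\psi$ from $X$ to the plane $\P^2=(y_1+\cdots+y_4=0)\subset\P^3$, which carries the four lines $L_i:=(y_i=0)$. Let
$$\mu=(\mu_1,\mu_2,\mu_3,\mu_4):=(a_2a_3a_4,\,-a_3a_4,\,a_4,\,-1),$$
and let $Y'\to\P^2$ be the normal cyclic cover obtained by extracting an $n$-th root of $y_1^{\mu_1}\cdots y_4^{\mu_4}$. In Section \ref{s1} we recall why $X$ and $Y'$ are birational.

Urz\'ua and Y\'a\~nez proved three theorems on these surfaces \cite[Thms.~1.1--1.3]{UY16}. The first two are reproved in Sections \ref{s2} and \ref{s3}, which are not needed for the third.

\begin{theorem}\label{t1}
Suppose that all $a_i>1$. The coordinate planes cut out on $X$ a union $\Gamma$ of six rational curves. On any log resolution $\hat X$ of $(X,\Gamma)$ the map $\psi$ becomes a morphism, and it lifts to a birational morphism $\hat X\to Y'$.
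\end{theorem}

\begin{theorem}\label{t2}
Suppose that all $a_i>1$ and $n=1$. Contracting the curves $(x_1=x_3=0)$ and $(x_2=x_4=0)$ of $X$ gives the surface $T(a_1,a_2,a_3,a_4)$ of Hwang and Keum \cite{HK12}.
\end{theorem}

The third is the main one, and it is our main concern. It is proved in Sections \ref{s4} and \ref{s5} (see Theorems \ref{pg0}, \ref{pg1} and \ref{generic}). Here $p_g$ is the geometric genus of a smooth model of $X$, and $e$ is the topological Euler characteristic.

\begin{theorem}\label{main}
Let $n>1$.
\begin{itemize}
\item[(a)] The surface $X$ is rational exactly when $p_g=0$, and this holds exactly when $a_i\equiv1$ or $a_ia_{i+1}\equiv-1$ modulo $n$ for some $i$.
\item[(b)] The surface $X$ is birational to a K3 surface exactly when $p_g=1$. There are eight cases, listed in Table \ref{tab}.
\item[(c)] For large $n$ and generic $\mu$, the smooth minimal model $S$ of $X$ is simply connected and of general type, and $K_S^2/e(S)\to1$ as $n\to\infty$.
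\end{itemize}
\end{theorem}

In \cite{UY16}, parts (a) and (b) depend on Girstmair's bounds for Dedekind sums, on computer checks for $n\leq630$ and $n\leq75$, and on an elliptic fibration found on each of the eight surfaces. Part (c) depends on the asymptotic results of \cite{Urz10,Urz15}.

Another approach is to count lattice points. The number $p_g$ counts the interior lattice points of a tetrahedron, as in \cite{Kh78}, and Torres-Nova \cite{TN} has related the conditions $p_g=0$ and $p_g=1$, for certain covers of this kind, to terminal singularities. The relevant tetrahedra with no interior point were classified by White \cite{Wh64}; later proofs use $L$-functions \cite{MS84} or the jumps of the sequences $[ka/n]$ \cite{Re06,KR16}. Those with one interior point were classified by Kasprzyk \cite{Ka06}, following A.~and L.~Borisov, and by Reznick \cite{Re06}. Both first list the possible barycentric coordinates of the point, by computer or by a case analysis, and then work out the lattices belonging to each item of the list.

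We also count lattice points, but we assume none of these classifications. White's theorem comes from comparing four cotangents (Lemma \ref{white}). The device of isolating the largest term of a finite Fourier transform is borrowed from the work of Graham and O'Bryant on Beatty sequences \cite{GO05}. For $p_g=1$ we subdivide the tetrahedron at its interior point, as in \cite{Ka06,Re06}. We record the outcome in one abelian group which remembers both the point and the lattice (Lemma \ref{group}), and the eight cases then follow in a page. They are K3 by adjunction. Finally, the estimates for (c) are two telescoping sums.

\section{Koll\'ar surfaces and root covers}\label{s1}

Congruences are modulo $n$ unless we say otherwise. Since $D\equiv W_1\equiv0$, the $a_i$ and the $\mu_i$ are units modulo $n$, and
\begin{equation}\label{mu}
\mu_1+\mu_2+\mu_3+\mu_4\equiv0,\qquad a_i\mu_i+\mu_{i-1}\equiv0 .
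\end{equation}
These congruences determine $\mu$ up to a unit. We write $\mu\sim\mu'$ if two quadruples agree modulo $n$ up to order and multiplication by a unit. The isomorphism class of $Y'$ depends only on $n$ and the class of $\mu$.

Let $X^\circ\subset X$ be the set where all $x_i\neq0$. It is dense, because no $x_i$ divides the equation. Let $U:=\P^2\setminus\bigcup L_i$. The following computation is the one in \cite[\S2]{UY16}.

\begin{proposition}\label{cover}
The map $\psi$ identifies $X^\circ$ with the part of $Y'$ over $U$.
\end{proposition}

\begin{proof}
Since $x_{i+1}=y_ix_i^{-a_i}$, any Laurent monomial in the $x_i$ is some $x_1^r$ times a Laurent monomial in the $y_i$. If it has degree zero then $d\mid r$, as $\gcd(w_1,d)=1$. So the characters of the torus of $\P(w_1,\ldots,w_4)$ are generated by the $y_i/y_4$ and by $z:=x_1^d/y_4^{w_1}$, and
$$z^n=y_1^{\mu_1}y_2^{\mu_2}y_3^{\mu_3}y_4^{\mu_4-W_1}.$$
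The exponents are prime to $n$, so this equation defines a connected cover of degree $n$, both over the torus of $\P^3$ and over $U$. The first is the torus of $\P(w_1,\ldots,w_4)$, and hence the second is $X^\circ$.
\end{proof}

\begin{proposition}\label{all}
Given $n>1$, any four units modulo $n$ with sum zero arise, up to a unit, from infinitely many Koll\'ar surfaces.
\end{proposition}

\begin{proof}
In the unit residue classes prescribed by \eqref{mu}, choose $a_4>1$, then $a_3>1$ prime to $a_4-1$, and then $a_2>1$ prime to $a_3a_4-a_4+1$. The number $W_1$ is divisible by $n$ and prime to $a_2a_3a_4$. Any $a_1>0$ with $a_1a_2a_3a_4\equiv1+n \pmod{W_1}$ now gives $\gcd(W_1,D)=n$.
\end{proof}

We will also use that $X$ is quasi-smooth when all $a_i>1$ \cite[Thm.~39]{Ko08}. Indeed, at a critical point of $\sum y_i$ we have $a_iy_i+y_{i-1}=0$ for all $i$, and so all $y_i=0$ because $D\neq0$. If $x_i\neq0$ then $x_{i+1}=0$, and the derivative in $x_{i+1}$ is $x_i^{a_i}\neq0$. So the origin is the only critical point. In particular $X$ is normal, with cyclic quotient singularities.

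\section{The birational map on a log resolution}\label{s2}

In this section and the next, all $a_i>1$. The components of $\Gamma=X\setminus X^\circ$ are
$$C_1:=(x_1=x_3=0),\qquad C_2:=(x_2=x_4=0),$$
$$\Gamma_i:=(x_i=x_{i+1}^{a_{i+1}}+x_{i+2}^{a_{i+2}-1}x_{i+3}=0),\qquad i=1,\ldots,4.$$
All six are rational; for $\Gamma_i$, solve the equation for $x_{i+3}$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\hat p\in\hat X$ lie over $p\in X$. We may assume that all $y_i$ vanish at $p$, since otherwise $\psi$ is defined there. After a rotation of the indices, $x_4\neq0$ and $x_1=0$ at $p$. Then $\varepsilon:=y_1/y_4=x_1^{a_1-1}x_2/x_4^{a_4}$ is regular and vanishes at $p$.

The functions $y_i/y_j$ have zeros and poles only over $\Gamma$. So near $\hat p$ we can write $(y_2:y_3:y_4)=(m_2:m_3:m_4)$, where the $m_i$ have no common factor and each is a unit times a monomial in two local coordinates. We have
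$$m_2+m_3+(1+\varepsilon)m_4=0,$$
so each coordinate divides at most one of the three $m_i$. Hence one $m_i$ is a unit, and $\psi=(\varepsilon m_4:m_2:m_3:m_4)$ is defined at $\hat p$. The morphism $\hat X\to\P^2$ lifts to $Y'$, which by Proposition \ref{cover} is the normalization of $\P^2$ in the function field of $\hat X$.
\end{proof}

\section{Koll\'ar surfaces contract to Hwang-Keum surfaces}\label{s3}

We recall the construction in \cite{HK12}. For each $i$, blow up $\P^2$ a total of $a_i$ times: first at $L_{i-1}\cap L_i$, and afterwards at the point where the newest exceptional curve meets the strict transform of $L_i$. Let $E_i$ be the last exceptional curve. The other curves over $\bigcup L_i$ form two chains, and their contraction is $T=T(a_1,a_2,a_3,a_4)$. Thus the only curves in $T\setminus U$ are $E_1,\ldots,E_4$.

\begin{proof}[Proof of Theorem \ref{t2}]
As $n=1$, the map $\psi$ identifies $X^\circ$ with $U\subset T$. Put $s=y_{i-1}/y_{i+1}$ and $t=y_i/y_{i+1}$. At a general point of $E_i$ the functions $s$ and $t/s^{a_i}$ are coordinates, with $E_i=(s=0)$. On $X$ the function $s$ vanishes along $\Gamma_i$, and
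$$t/s^{a_i}=x_{i+1}\,y_{i+1}^{a_i-1}/x_{i-1}^{a_{i-1}a_i}.$$
This is not constant on $\Gamma_i$: it is nonzero at a general point, and zero at the point where only $x_{i-1}\neq0$. So $\Gamma_i$ maps onto $E_i$.

Therefore $T\dashrightarrow X$ contracts no curve. As $X$ is normal, Zariski's main theorem shows that $X\to T$ is a morphism. Every curve of $T$ is the image of a curve other than $C_1$ and $C_2$, so these two are exactly the contracted curves.
\end{proof}

\section{Koll\'ar surfaces as quotients of Fermat surfaces}\label{s4}

From now on $n>1$, the $a_i$ are arbitrary, and $Y$ is the minimal resolution of $Y'$. Let $e_1,\ldots,e_4$ be the standard basis of $\Z^4$, let $\Delta$ be their convex hull, and let
$$M:=\Z^4+\Z\,\frac{\mu}{n}\subset\Q^4 .$$
Every point of $M$ has integral coordinate sum. Since the $\mu_i$ are units, a point of $M$ with one integral coordinate lies in $\Z^4$. So the boundary of $\Delta$ meets $M$ only at the vertices.

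The next proposition is known (see \cite{Kh78,Urz10,De13}). We derive it from the Fermat cover used by Shioda \cite{Sh86}.

\begin{proposition}\label{inv}
\mbox{}
\begin{itemize}
\item[(1)] The surface $Y'$ has six singular points. The one over $L_i\cap L_j$ has type $\frac1n(1,q)$, where $\mu_i+q\mu_j\equiv0$.
\item[(2)] We have $e(Y')=n+2$ and $K_{Y'}^2=(n-4)^2/n$, and $K_{Y'}$ is nef if $n\geq4$.
\item[(3)] The surface $Y$ is simply connected.
\item[(4)] The genus $p_g$ is the number of points of $M$ in the interior of $\Delta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F=(t_1^n+\cdots+t_4^n=0)\subset\P^3$, mapped to $\P^2$ by $y_i=t_i^n$. The Galois group consists of the quadruples $(\zeta_1,\ldots,\zeta_4)$ of $n$-th roots of unity, modulo scalars. We have $Y'=F/G$, where $G$ is the kernel of the character $\prod\zeta_i^{\mu_i}$ and has order $n^2$.

Since the $\mu_i$ are units, $G$ acts freely where at most one $t_i$ vanishes. At a point with $t_i=t_j=0$, the stabilizer acts on the local coordinates $t_i,t_j$ through the pairs with $\zeta_i^{\mu_i}\zeta_j^{\mu_j}=1$. The cover $Y'\to\P^2$ is bijective over $\bigcup L_i$. This gives (1), and $e(Y')=n\,e(U)+e(\bigcup L_i)=n+2$. The rest of (2) holds because $K_{Y'}$ pulls back to $K_F=\O_F(n-4)$.

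The surface $F$ is simply connected, and $G$ is the product of the two stabilizers $\{\zeta_1=\zeta_4\}$ and $\{\zeta_2=\zeta_4\}$. The quotient of a simply connected manifold by a finite group generated by elements with fixed points is simply connected \cite{Ar68}, so $\pi_1(Y')=1$. The exceptional sets of $Y\to Y'$ are chains of smooth rational curves, and (3) follows from van Kampen's theorem.

Quotient singularities are rational, so $p_g=\dim H^0(K_F)^G$. With $\Omega$ the standard twisted $3$-form of $\P^3$, a basis of $H^0(K_F)$ is given by the residues of
$$\frac{t_1^{b_1}t_2^{b_2}t_3^{b_3}t_4^{b_4}}{t_1^n+t_2^n+t_3^n+t_4^n}\cdot\frac{\Omega}{t_1t_2t_3t_4},\qquad b_i\geq1,\quad \sum b_i=n .$$
The group acts on this form by $\prod\zeta_i^{b_i}$. That character is trivial on $G$ exactly when $b\equiv k\mu$ for some $k$, that is, when $b/n\in M$.
\end{proof}

\section{Classification by geometric genus}\label{s5}

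\subsection{Surfaces of genus zero are rational}

\begin{theorem}\label{pg0}
For $n>1$, these conditions on $X$ are equivalent:
\begin{itemize}
\item[(a)] $p_g=0$.
\item[(b)] There is an $i$ with $a_i\equiv1$ or $a_ia_{i+1}\equiv-1$.
\item[(c)] $X$ is rational.
\end{itemize}
\end{theorem}

The statement of the following lemma is White's theorem \cite{Wh64}.

\begin{lemma}\label{white}
Let $v_1,\ldots,v_4\in M$ be linearly independent, each with coordinate sum $1$, and suppose that their convex hull contains no other point of $M$. Let $B=M/\sum\Z v_i$, and let $\xi_1,\ldots,\xi_4\colon B\to\Q/\Z$ be the coordinates in the basis $v_1,\ldots,v_4$. Then each $\xi_i$ is injective, and the $\xi_i$ split into two pairs, each with sum zero.
\end{lemma}

\begin{proof}
Braces denote fractional parts. For $0\neq x\in B$, the point $\sum\{\xi_i(x)\}v_i$ is a nonzero point of $M$ other than the $v_i$. So its coordinate sum $\sum\{\xi_i(x)\}$ is an integer at least $2$. The same holds for $-x$, and the two sums add up to the number of $i$ with $\xi_i(x)\neq0$. Hence every $\xi_i$ is injective and both sums equal $2$. Thus $B\simeq\Z/N$, we have $\xi_i(k)=k\kappa_i/N$ for some units $\kappa_i\in\Z/N$ with sum zero, and
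\begin{equation}\label{two}
\sum_{i=1}^4\Big\{\frac{k\kappa_i}{N}\Big\}=2\qquad\text{for }0<k<N .
\end{equation}
It is enough to find two $\kappa_i$ with sum zero. Suppose there are none, so that $N\geq3$.

For an $N$-th root of unity $\zeta=\exp(2\theta\sqrt{-1})\neq1$ we have
$$\sum_{k=1}^{N-1}\frac kN\,\zeta^k=\frac1{\zeta-1}=-\frac12-\frac{\sqrt{-1}}2\cot\theta .$$
Fix $j$, multiply \eqref{two} by $\exp(2\pi\sqrt{-1}\,k\kappa_j/N)$, and add over $k$. The imaginary part of the result is $\sum_i\cot(\pi\kappa_j\kappa_i^{-1}/N)=0$. In other words,
$$\cot\frac\pi N=\sum_{i\neq j}\cot\frac{\pi r_i}{N},\qquad\text{where } 0<r_i<N \text{ and } \kappa_j=-r_i\kappa_i .$$
By assumption no $r_i$ is $1$. For $3\leq r<N$ we have $\cot(\pi r/N)<\frac13\cot(\pi/N)$: the left side is not positive if $r\geq N/2$, and otherwise $\tan(\pi r/N)>r\tan(\pi/N)$. So some $r_i$ is $2$.

Hence every $\kappa_j$ is $-2$ times some $\kappa_i$. It follows that $N$ is odd, and that multiplication by $-2$ permutes the set $\{\kappa_1,\ldots,\kappa_4\}$. This set therefore contains $\kappa,-2\kappa,4\kappa,-8\kappa$, where $\kappa=\kappa_1$. If these are distinct, their sum $-5\kappa$ is zero, and $\kappa,4\kappa$ is a pair with sum zero. If they are not distinct, then $N$ is $9$ or $3$. For $N=9$ the first three are distinct, and the remaining $\kappa_i$ is $-3\kappa$, which is not a unit. For $N=3$ the assumption forces all $\kappa_i$ to be equal, and their sum is not zero. Each case is a contradiction.
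\end{proof}

\begin{proof}[Proof of Theorem \ref{pg0}]
By \eqref{mu}, condition (b) says that $\mu_i+\mu_j\equiv0$ for some $i\neq j$.

\medskip
\underline{$(a)\Rightarrow(b)$:} By Proposition \ref{inv}(4), Lemma \ref{white} applies to $e_1,\ldots,e_4$. Evaluate its conclusion at $\mu/n$.

\medskip
\underline{$(b)\Rightarrow(c)$:} We have $\mu\sim(1,-1,r,-r)$ for some $r$. The functions $s=y_1/y_2$ and $t=y_3/y_4$ generate $\C(\P^2)$, since $(1+s)y_2+(1+t)y_4=0$. The cover is $z^n=st^r$, so its function field is $\C(z,t)$.

\medskip
\underline{$(c)\Rightarrow(a)$:} The geometric genus is a birational invariant.
\end{proof}

\subsection{Surfaces of genus one are K3}

\begin{theorem}\label{pg1}
For $n>1$, these conditions on $X$ are equivalent:
\begin{itemize}
\item[(a)] $p_g=1$.
\item[(b)] Up to $\sim$, the pair $(n,\mu)$ appears in Table \ref{tab}. In particular, $X$ is birational to the Koll\'ar surface in that row.
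\item[(c)] $X$ is birational to a K3 surface.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{The eight covers, and a Koll\'ar surface for each.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\mu$ (up to a unit) & $(a_1,a_2,a_3,a_4)$ & $(w_1,w_2,w_3,w_4)$ & $d$\\
\hline
$4$  & $(1,1,1,1)$   & $(3,3,3,7)$ & $(12,11,14,5)$ & $47$\\
$5$  & $(2,1,1,1)$   & $(2,3,4,4)$ & $(7,5,4,3)$ & $19$\\
$7$  & $(3,1,2,1)$   & $(2,4,3,5)$ & $(7,3,5,2)$ & $17$\\
$11$ & $(5,2,3,1)$   & $(2,3,3,8)$ & $(5,3,4,1)$ & $13$\\
$13$ & $(1,4,3,5)$   & $(8,3,3,2)$ & $(1,3,2,5)$ & $11$\\
$17$ & $(2,5,3,7)$   & $(5,3,4,2)$ & $(1,2,1,3)$ & $7$\\
$19$ & $(3,4,5,7)$   & $(4,4,3,2)$ & $(1,1,1,2)$ & $5$\\
$20$ & $(13,9,17,1)$ & $(3,3,3,3)$ & $(1,1,1,1)$ & $4$\\
\hline
\end{tabular}
\end{table}

Each row is checked by $a_iw_i+w_{i+1}=d$, $D=nd$ and \eqref{mu}. The surfaces in \cite[Table 1]{UY16} have larger exponents, but \eqref{mu} shows that they give the same eight classes.

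Suppose that $p_g=1$, and let $\lambda\in M$ be the interior point of $\Delta$. Write $\lambda=b/m$, where $b=(b_1,\ldots,b_4)$ is a primitive vector of positive integers and $m=\sum b_i$. Then $m\mid n$. Let $A$ be the group generated by
$$c_i:=(b_i,\mu_i)\in\Z\oplus\Z/n,\qquad i=1,\ldots,4 .$$

\begin{lemma}\label{group}
\mbox{}
\begin{itemize}
\item[(1)] Any two of the $c_i$ generate $A$. In particular, the $b_i$ are pairwise coprime.
\item[(2)] For each $i$, two of the three $c_j$ with $j\neq i$ have their sum in $\Z c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$, and apply Lemma \ref{white} to $\lambda$ and the three $e_j$ with $j\neq i$. In this basis, the $e_j$-coordinate of a point $x\in M$ is $\xi_j(x)=x_j-b_jx_i/b_i$. Evaluate an integer combination $\sum_{j\neq i}u_j\xi_j$ on the generators $e_1,\ldots,e_4,\mu/n$ of $M$. We see that it is zero on $B$ exactly when
$$s:=\sum u_jb_j/b_i\in\Z\qquad\text{and}\qquad\sum u_j\mu_j\equiv s\mu_i,$$
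that is, when $\sum u_jc_j\in\Z c_i$. So $c_j\mapsto\xi_j$ embeds $A/\Z c_i$ in $\operatorname{Hom}(B,\Q/\Z)$. Each $\xi_j$ is injective and therefore generates the latter group, which gives (1). Two of the three $\xi_j$ have sum zero, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pg1}]
\underline{$(a)\Rightarrow(b)$:} Below, (1) and (2) refer to Lemma \ref{group}. We reorder the indices freely.

\medskip
\emph{Case $b\neq(1,1,1,1)$.} Let $b_4$ be the largest entry. By coprimality it is strictly the largest, so (2) for $i=4$ gives, say,
$$c_4=c_1+c_2,\qquad b_1\leq b_2 .$$
In $A/\Z c_1$ we have $c_4=c_2$, so (2) gives $c_2+c_3=0$ or $2c_2=0$. In the second case (1) shows that $c_2$ and $c_3$ both generate a group of order at most $2$, and again $c_2+c_3=0$. The same reasoning applies in $A/\Z c_2$. So $c_1+c_2+c_3$ is a multiple of both $c_1$ and $c_2$, and there is an integer $h$ with
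\begin{equation}\label{key}
b_1+b_2+b_3=hb_1b_2,\qquad -\mu_4\equiv hb_2\mu_1\equiv hb_1\mu_2 .
\end{equation}

This determines the lattice. Indeed, $m=hb_1b_2+b_1+b_2$ and $\mu_4\equiv\mu_1+\mu_2$, so
$$m\mu_4\equiv hb_1b_2(\mu_1+\mu_2)+(b_1+b_2)\mu_4\equiv0 .$$
Thus $n=m$. Then $b=n\lambda$ is a multiple of $\mu$ modulo $n$, and $b$ is primitive, so $\mu\sim b$.

It remains to find $b$. By \eqref{key}, $b_2$ divides $b_1+b_3$, which is less than $b_1+b_4\leq3b_2$. This leaves two options.
\begin{itemize}
\item $b_1+b_3=b_2$. Then \eqref{key} gives $hb_1=2$. By (2) for $i=3$, the entry $b_3$ divides $2b_1$ or $3b_1$. It is prime to $b_4=2b_1+b_3$, and so $b_3\mid3$. Hence $b$ is $(1,2,1,3)$, $(2,3,1,5)$, $(1,4,3,5)$ or $(2,5,3,7)$.
\item $b_1+b_3=2b_2$. Then \eqref{key} gives $hb_1=3$, and $b_3<b_4$ gives $b_2<2b_1$. Hence $b$ is $(1,1,1,2)$, $(3,4,5,7)$ or $(3,5,7,8)$. The last violates (2), since $7$ divides none of $8,11,13$.
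\end{itemize}
These are the six middle rows of the table.

\medskip
\emph{Case $b=(1,1,1,1)$.} Here $4\mid n$. By (1), the differences $\mu_i-\mu_j$ with $i\neq j$ all generate the same subgroup of $\Z/n$, namely the torsion of $A$. Let $g$ be its order. Then $4g\mu_1\equiv g\sum\mu_i\equiv0$, so $n\mid4g$. If $g=1$ we get the first row.

Suppose that $g>1$. By (2), each $2\mu_i$ is congruent to the sum of two of the other $\mu_j$. So we may write
$$\mu\equiv(\mu_1,\ \mu_1+\delta,\ \mu_1-\delta,\ \mu_1+r\delta),$$
where $\delta$ has order $g$. The numbers $0,1,-1,r$ are distinct modulo each prime factor of $g$, so $g$ is prime to $6$. The condition for $i=2$ now says that $r$ is $2$ or $3$ modulo $g$, and the one for $i=3$ says that $r$ is $-2$ or $-3$ modulo $g$. So $g$ divides $4$, $5$ or $6$. Hence $g=5$ and $n=20$. The $\mu_i$ are four distinct units which agree modulo $4$, and so $\mu\sim(1,9,13,17)$.

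\medskip
\underline{$(b)\Rightarrow(c)$:} For $n=4$, the cover is the quartic surface $z^4=y_1y_2y_3y_4$, with six $A_3$ singularities and trivial canonical sheaf. In the other rows take the listed Koll\'ar surface $X$. It is quasi-smooth, and its weights are pairwise coprime, so that the ambient space has finitely many singular points. For such a hypersurface, adjunction gives $\omega_X\simeq\O_X(d-\sum w_i)$ \cite[\S6]{Ian00}. In all seven rows $d=\sum w_i$, so $\omega_X$ is trivial. The singularities are then Gorenstein quotient singularities, and hence Du Val.

In every row, therefore, the minimal resolution has trivial canonical class. It is simply connected by Proposition \ref{inv}(3), so it is a K3 surface.

\medskip
\underline{$(c)\Rightarrow(a)$:} A K3 surface has $p_g=1$.
\end{proof}

\subsection{Generic surfaces are of general type}

As in \cite[\S6.3]{UY16}, we let $n$ be prime and consider the set $\SS$ of partitions $\mu_1+\mu_2+\mu_3+\mu_4=n$ into positive integers. We count them with order, so $|\SS|=\binom{n-1}3$. Each of them comes from Koll\'ar surfaces by Proposition \ref{all}.

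\begin{theorem}\label{generic}
There is a subset $\SS'\subset\SS$ with $|\SS'|/|\SS|=O(n^{-1/3})$ and the following property. If $n$ is large and $\mu\in\SS\setminus\SS'$, then the minimal model $S$ of $Y$ is simply connected and of general type, and
$$K_S^2/e(S)=1+O(n^{-1/3}).$$
The implied constants are absolute.
\end{theorem}

We recall the minimal resolution of $\frac1n(1,q)$ \cite[III \S5]{BHPV}. It is a chain of smooth rational curves $E_1,\ldots,E_l$ with $E_k^2=-s_k\leq-2$, and its discrepancies lie in $(-1,0]$. The vectors defined by
$$v_0=(0,n),\qquad v_1=(1,q),\qquad v_{k-1}+v_{k+1}=s_kv_k$$
end at $v_{l+1}=(n,0)$. Their first coordinates strictly increase, and their second coordinates strictly decrease.

\begin{proof}[Proof of Theorem \ref{generic}]
Put $R=n^{1/3}$ and $\|(\alpha,\beta)\|=|\alpha|+|\beta|$. Let $\SS'$ consist of the $\mu$ which satisfy
\begin{equation}\label{short}
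\alpha\mu_i+\beta\mu_j\equiv0
\end{equation}
for some $i\neq j$ and some integers $\alpha,\beta$ with $0<\|(\alpha,\beta)\|<R$. There are $O(R^2)$ such congruences, and each holds for at most $n^2$ partitions. So $|\SS'|=O(n^{8/3})$, as required.

Let $\mu\notin\SS'$, and consider the singularity over $L_i\cap L_j$. By Proposition \ref{inv}(1), the vectors $v_k$ and $v_{k+1}-v_k$ are nonzero solutions of \eqref{short}, so they have norm at least $R$. The $v_k$ lie in the positive quadrant, where the norm is additive. Therefore
$$R(l+1)\leq\sum_{k=0}^{l}\|v_{k+1}-v_k\|=2n,$$
$$R\sum_{k=1}^l(s_k-2)\leq\Big\|\sum_{k=1}^l(v_{k-1}-2v_k+v_{k+1})\Big\|=\|(n,n)-v_1-v_l\|\leq2n .$$

Let $H$ be the pull-back of $K_{Y'}$ to $Y$. Then $K_Y=H-\Theta$, where $\Theta$ is exceptional with coefficients in $[0,1)$, and $K_Y\cdot E_k=s_k-2$. Adding over the six singular points and using Proposition \ref{inv}(2), we get
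$$K_Y^2=H^2-K_Y\cdot\Theta\geq H^2-\frac{12n}R,\qquad n\leq e(Y)\leq n+\frac{12n}R,$$
with $n-8<H^2<n$. For large $n$ this gives $K_Y^2>9$, and so $Y$ is of general type by the Enriques classification.

Let $P$ be the pull-back of $K_S$ to $Y$. Both $P$ and $H$ are nef, and $H-P=\Theta+(K_Y-P)$ is effective. Hence
$$H^2-K_S^2=(H-P)\cdot(H+P)\geq0 .$$
So $Y\to S$ contracts $K_S^2-K_Y^2\leq12n/R$ curves. It follows that $K_S^2$ and $e(S)$ both equal $n+O(n/R)$. Finally, $S$ is simply connected by Proposition \ref{inv}(3).
\end{proof}

\begin{remark}
In \cite{UY16} the smallness of $\SS'$ is printed as $\SS'/w^*\to0$. This has to be read as a proportion, as above, because $|\SS'|=o(n)$ is impossible. Indeed, about $n^2/4$ partitions have $\mu_1=\mu_2$ and no short relation \eqref{short} for the other five pairs. For them the chain over $L_1\cap L_2$ consists of $n-1$ curves of self-intersection $-2$, and the same estimates give $K_S^2/e(S)\to1/2$.
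\end{remark}

\begin{remark}
Primality was used only to count. For any $n$, let $\SS$ be the set of all quadruples of units modulo $n$ with sum zero. Modulo a prime $p$ there are $((p-1)^4+p-1)/p$ of them, so $|\SS|\geq\varphi(n)^4/n$ by the Chinese remainder theorem. Each congruence \eqref{short} now holds for at most $Rn^2$ quadruples. With $R=n^{1/4}$ we get $|\SS'|=O(n^{11/4})=o(|\SS|)$, and so Theorem \ref{main}(c) holds for composite $n$ as well.
\end{remark}

\end{document}
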